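# Uniqueness of the open stratum and convexity for gradient maps of real reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinzner, Schwarz and Stötzel stratified an invariant real submanifold $X$ of a Kähler manifold by the norm square of a proper gradient map. They left open whether a connected $X$ can have several open strata. We prove that it has exactly one, that this stratum is dense, and that the image of the gradient map meets a Weyl chamber in a convex, locally polyhedral set. This settles the convexity problem for compact connected smooth $X$, which was open even for abelian groups. For real analytic $X$ we prove versions with no properness assumption. The theorem fails for compact submanifolds of class $C^k$, for every finite $k$.

## 1. Introduction

Let $U$ be a compact Lie group, and fix an invariant inner product on $\mathfrak u\cong i\mathfrak u$. Let $U^{\mathbb C}$ act holomorphically on a Kähler manifold $Z$ with $U$-invariant Kähler form. Let $\mu\colon Z\to i\mathfrak u$ be an equivariant moment map, so that $\operatorname{grad}\langle\mu,\xi\rangle=\xi_Z$ for $\xi\in i\mathfrak u$. We never assume that $Z$ is compact, complete or algebraic.

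Let $G=K\exp\mathfrak p$ be a closed compatible subgroup of $U^{\mathbb C}$, where $K=G\cap U$ and $\mathfrak p=\mathfrak g\cap i\mathfrak u$. The *gradient map* $\mu_{\mathfrak p}$ is the orthogonal projection of $\mu$ to $\mathfrak p$. Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a closed Weyl chamber $\mathfrak a_+$. For $Y\subset Z$ put
$$\Delta(Y)=\mu_{\mathfrak p}(Y)\cap\mathfrak a_+ .$$

Let $X\subset Z$ be a nonempty $G$-stable locally closed $C^\infty$ submanifold, and let $\eta=\frac12|\mu_{\mathfrak p}|^2$ on $X$. To each value $\beta$ of $\mu_{\mathfrak p}$ at a critical point of $\eta$, Heinzner, Schwarz and Stötzel [HSS] attach a $G$-stable submanifold $S_\beta\subset X$, called a *pre-stratum*. Their Stratification Theorem says that the pre-strata decompose $X$ if $\mu_{\mathfrak p}|_X$ is proper. They point out that a connected $X$ might have several minimal pre-strata, or open ones that are not minimal, and they relate this to the convexity of $\Delta(X)$.

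### Previous results

In the complex case, convexity and uniqueness of the open stratum are due to Kirwan [K1, K2] for compact $X$. Noncompact complex versions were proved by Heinzner–Huckleberry [HH] and Paradan–Ressayre [PR]. For real groups, the best results I know are these.

* Kostant [Ko] and O'Shea–Sjamaar [OS] proved convexity for real flag manifolds and for fixed sets of antisymplectic involutions, respectively.
* Heinzner–Schützdeller [HS] proved that $\Delta(X)$ is a finite union of polytopes when $Z$ is compact and $X$ is closed. They proved convexity for closed irreducible semialgebraic invariant subsets of projective space.
* For abelian $G$, Biliotti–Ghigi [BG] proved convexity for compact connected real analytic submanifolds of projective space. Biliotti–Windare [BW] proved it for compact connected coisotropic submanifolds of a compact $Z$.
* For $G$ a real form, Windare [W] proved convexity and uniqueness of the open stratum for compact connected Lagrangians in the zero set of the $K$-moment map. He also treated two-orbit varieties.

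Heinzner and Zöller [HZ] recorded in 2025 that convexity for compact connected smooth $X$ is open, even for $G=\exp\mathfrak a$.

### The new result

**Main Theorem.** *Let $X$ be connected, and assume one of the following:*

* **(P)** *$\mu_{\mathfrak p}\colon X\to\mathfrak p$ is proper (for example, $X$ is compact);*
* **(A)** *$X$ is real analytic (for example, $X=Z$).*

*Then the following hold.*

**(a)** *$\overline{\Delta(X)}$ is convex. Under (P), $\Delta(X)$ is closed and locally polyhedral. If $X$ is compact, $\Delta(X)$ is a convex polytope.*

**(b)** *$\overline{\Delta(Gx)}=\overline{\Delta(X)}$ for all $x$ in a residual subset of $X$.*

**(c)** *Let $\beta_0$ be the point of $\overline{\Delta(X)}$ nearest to $0$. No pre-stratum other than $S_{\beta_0}$ has an interior point, and every local minimum of $\eta$ is a global minimum. Under (P), $S_{\beta_0}$ is open and dense in $X$.*

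Hypothesis (P) is exactly that of the Stratification Theorem of [HSS]. Taking $G=\exp\mathfrak a$, so that $\mathfrak a_+=\mathfrak a$, answers the question in [HZ]. Section 7 shows that $C^\infty$ cannot be weakened to $C^k$, and that (P) and (A) cannot both be dropped.

The core of the proof concerns the $G$-invariant, upper semicontinuous function
$$m(z)=\inf_{g\in G}|\mu_{\mathfrak p}(gz)| .$$

**Density Theorem.** *Let $G$ and $X$ be connected, and assume (P) or (A). For every $r'>\inf_X|\mu_{\mathfrak p}|$, the open set $\{x\in X: m(x)<r'\}$ is dense in $X$. Hence $m=\inf_X|\mu_{\mathfrak p}|$ on a residual subset of $X$.*

We place $\{m\ge r'\}$ inside the polar set of a quasi-plurisubharmonic function $\psi$ on $Z\times\bar Z$. This suffices for analytic $X$. A smooth submanifold, however, can leave a polar set with infinite order of contact. We exclude this by proving matching logarithmic upper and lower bounds for $\psi$, and comparing them on holomorphic discs given by Taylor polynomials of curves in $X$.

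**Credit for methods.** The minimum principle in Lemma 2 is due to Kiselman [Kis] and Loeb [Lo]; see [HH, Le] for related uses of plurisubharmonic functions with moment maps. Section 6 uses the classical shifting trick [K2, HS] together with Kempf–Ness functions, as in [PR]. Escape from a saddle in logarithmic time, used in Lemma 5, is a familiar idea in optimization [J].

### Facts used from [HSS]

**(S1)** $\operatorname{grad}\eta(x)=\beta_X(x)$, where $\beta=\mu_{\mathfrak p}(x)$ [HSS, Lemma 2.3].

**(S2)** Let $x$ be a critical point of $\eta$, and let $\beta=\mu_{\mathfrak p}(x)$. The operator $R=d\beta_X(x)$ on $T_xX$ is self-adjoint. There is a diffeomorphism $\chi$ from an $e^{tR}$-invariant neighbourhood of $0\in T_xX$ onto a neighbourhood of $x$ with
$$\chi(0)=x,\qquad d\chi(0)=\mathrm{id},\qquad \chi(e^{tR}v)=\exp(t\beta)\chi(v).$$
Let $T^+$ be the sum of the eigenspaces of $R$ with eigenvalue $\geq 0$. The submanifold $S_\beta$ contains $x$, and
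$$T_xS_\beta=\mathfrak k\cdot x+T^+=\mathfrak g\cdot x+T^+ .$$
The Hessian of $\eta$ is negative definite on $E=(T_xS_\beta)^\perp$ [HSS, §4, Theorem 5.3, Proposition 6.6]. Since $\mathfrak g\cdot x$ is $R$-invariant, so is $E$, and $R|_E$ is negative definite.

**(S3)** $S_\beta$ depends only on $K\beta$, and $|\mu_{\mathfrak p}|\ge|\beta|$ on $S_\beta$. If $|\beta|=\min_X|\mu_{\mathfrak p}|$, then $S_\beta$ is open. Under (P), the pre-strata cover $X$ [HSS, Theorem 5.5, Proposition 5.13, Corollary 6.8, Theorem 7.3].

Parts (a) and (b) for the identity component of $G$ imply the same statements for $G$. We therefore assume that $G$ and $U$ are connected until the proof of (c). Plurisubharmonic (psh) and subharmonic functions are allowed to be identically $-\infty$.

## 2. A plurisubharmonic function that detects instability

The Kempf–Ness function [Mu] is the smooth function $\Phi\colon Z\times U^{\mathbb C}\to\mathbb R$ given by
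$$\Phi(z,u\exp\xi)=\int_0^1\langle\mu(\exp(t\xi)z),\xi\rangle\,dt\qquad(u\in U,\ \xi\in i\mathfrak u).$$
It satisfies $\Phi(z,gh)=\Phi(hz,g)+\Phi(z,h)$.

### Doubling

Let $\mathfrak h=\mathfrak g\otimes_{\mathbb R}\mathbb C$, with conjugation $\xi\mapsto\bar\xi$. In $\mathfrak h$ put $\mathfrak l=\mathfrak k\oplus i\mathfrak p$ and $\mathfrak q=i\mathfrak l=\mathfrak p\oplus i\mathfrak k$. Let $H$ be the simply connected complex group with Lie algebra $\mathfrak h$. Let $L$ and $\tilde G$ be its connected subgroups with Lie algebras $\mathfrak l$ and $\mathfrak g$.

The conjugation lifts to $H$. The inclusion $\mathfrak g\subset\mathfrak u^{\mathbb C}$ induces a holomorphic homomorphism $j\colon H\to U^{\mathbb C}$, with $j(L)\subset U$ and $j(\tilde G)=G$. The formula
$$|\xi|^2=\tfrac12\big(|j\xi|^2+|j\bar\xi|^2\big)$$
defines an $L$-invariant Euclidean norm on $\mathfrak q$. For $\xi=\pi+i\kappa$ with $\pi\in\mathfrak p$ and $\kappa\in\mathfrak k$, it gives $|\xi|^2=|\pi|^2+|\kappa|^2$.

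Thus $\mathfrak l$ is a compact Lie algebra and $H=L\exp\mathfrak q$. The quotient $L\backslash H$ is the product of a Euclidean space and a symmetric space of noncompact type. Its geodesics are $t\mapsto L\exp(t\xi)h$ with $\xi\in\mathfrak q$. Write $|h|=\operatorname{dist}(L,Lh)$. Then
$$|l\exp\xi|=|\xi|,\qquad |h^{-1}|=|h|,\qquad |h_1h_2|\le|h_1|+|h_2| .$$
Similarly, on $G$ we write $|k\exp\pi|=|\pi|$.

Let $W=Z\times\bar Z$, with half the product metric, and denote its Kähler form by $\omega$ and its distance by $d$. The group $H$ acts holomorphically on $W$ by $h(z,z')=(j(h)z,\,j(\bar h)z')$. Define $\Psi\colon W\times H\to\mathbb R$ and $\nu\colon W\to\mathfrak q$ by
$$\Psi((z,z'),h)=\tfrac12\big[\Phi(z,jh)+\Phi(z',j\bar h)\big],$$
$$\langle\nu(z,z'),\xi\rangle=\tfrac12\big[\langle\mu(z),j\xi\rangle+\langle\mu(z'),j\bar\xi\rangle\big].$$
The function $\Psi$ satisfies the same cocycle identity as $\Phi$, and it is left $L$-invariant in $h$. For $\xi\in\mathfrak q$,
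$$\operatorname{grad}\langle\nu,\xi\rangle=\xi_W,\qquad \frac{d}{dt}\Psi(w,\exp(t\xi)h)=\langle\nu(\exp(t\xi)hw),\xi\rangle. \tag{1}$$
In particular, $\Psi(w,\cdot)$ is geodesically convex on $L\backslash H$.

Identify $Z$ with the diagonal of $W$. On the diagonal, $\tilde G$ acts through $G$ and $\nu=\mu_{\mathfrak p}$.

For $r>0$ define
$$\psi(w)=\psi_r(w)=\inf_{h\in H}\big(\Psi(w,h)+r|h|\big)\in[-\infty,0].$$

**Lemma 1.**

1. *If $|\nu(w)|\le r$, then $\psi(w)=0$.*
2. *For all $w\in W$ and $h\in H$,*
$$\psi(hw)+\Psi(w,h)-r|h|\ \le\ \psi(w)\ \le\ \psi(hw)+\Psi(w,h)+r|h| .$$
3. *For $z\in Z$,*
$$m(z)<r\ \Rightarrow\ \psi(z)>-\infty\ \Rightarrow\ \inf_{g\in G}\big(\Phi(z,g)+r|g|\big)>-\infty\ \Rightarrow\ m(z)\le r .$$

*Proof.* Convexity gives $\Psi(w,h)\ge-|\nu(w)||h|$, which proves part 1. Part 2 follows from the cocycle identity and the triangle inequality.

Parts 1 and 2 give the first implication of part 3. The second follows by restricting the infimum to $h\in\exp\mathfrak p$. For the third, let $r_1>r$. The function $\Phi(z,g)+r_1|g|$ attains its minimum on $G$, say at $g_0$. Comparing with $\exp(t\pi)g_0$ as $t\downarrow0$ gives $\langle\mu_{\mathfrak p}(g_0z),\pi\rangle\ge-r_1|\pi|$ for all $\pi\in\mathfrak p$. Hence $m(z)\le r_1$. ∎

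We use the convention $d^cu=-du\circ J$.

**Lemma 2.** *If $\omega=dd^c\varphi$ on an open set $V\subset W$, with $\varphi$ smooth, then $\varphi+\psi$ is psh on $V$.*

*Proof.* **Step 1: $u=\varphi+\Psi$ is psh on $V\times H$.** Let $f(w,h)=hw$. For $\xi\in\mathfrak q$, let $\Xi$ be the vector field on $V\times H$ generated by left multiplication by $\exp(it\xi)$. Its flow is holomorphic and preserves $u$. By Cartan's formula and (1),
$$\iota_\Xi\, dd^cu=-d\big(d^cu(\Xi)\big)=-d\langle\nu\circ f,\xi\rangle=\iota_\Xi f^*\omega .$$
So the closed $(1,1)$-form $dd^cu-f^*\omega$ is annihilated by every $\Xi$ and $J\Xi$. These fields span the tangent spaces of the fibres $\{w\}\times H$, so the form is pulled back from $V$. It vanishes on $V\times\{e\}$. Therefore $dd^cu=f^*\omega\ge0$.

**Step 2: $|h|$ is psh on $H$.** Let $\rho_\lambda$ be an irreducible holomorphic representation of $H$ that is unitary on $L$ and has highest weight $\lambda\neq0$. The logarithm of the operator norm of $\rho_\lambda(h)$ is psh. At $h=l\exp\xi$ it equals the pairing of $\lambda$ with the dominant conjugate of $\xi$. The rays through such $\lambda$ are dense in the Weyl chamber. Hence
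$$|h|=\sup_\lambda|\lambda|^{-1}\log\|\rho_\lambda(h)\| ,$$
and a continuous supremum of psh functions is psh.

**Step 3: taking the minimum.** For $\tau>0$ the function
$$u_\tau=u+r\sqrt{\tau+|h|^2}+\tau|h|^2$$
is smooth and psh. For fixed $w$, its Hessian on $L\backslash H$ is at least $2\tau$. So it has a unique nondegenerate minimum there, depending smoothly on $w$. Let $v_\tau(w)$ be the minimum value.

The set $\mathcal M=\{u_\tau=v_\tau\}\subset V\times H$ is a submanifold of real codimension $\dim_{\mathbb C}H$. At $(w,h)\in\mathcal M$, its tangent space meets that of the fibre in the totally real space $T_h(Lh)$. Thus the complex subspace $T'=T\mathcal M\cap JT\mathcal M$ has complex codimension at most $\dim_{\mathbb C}H$ and meets the tangent space of the fibre only in $0$. It therefore projects isomorphically onto $T_wV$.

The nonnegative function $u_\tau-v_\tau$ vanishes on $\mathcal M$. So its differential vanishes on $\mathcal M$, its Hessian vanishes on $T\mathcal M$, and its Levi form vanishes on $T'$. Since $u_\tau$ is psh, so is $v_\tau$. Finally, $v_\tau$ decreases to $\varphi+\psi$ as $\tau\downarrow0$. ∎

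## 3. The Density Theorem under (A)

Choose $r$ with $\inf_X|\mu_{\mathfrak p}|<r<r'$. Let $I$ be the interior in $X$ of $\{x\in X:\psi_r(x)=-\infty\}$.

Let $x\in X$ lie in the closure of $I$. A real analytic parametrization of $X\subset W$ near $x$ extends to a holomorphic map from a ball in $\mathbb C^n$ to $W$, where $n=\dim X$. By Lemma 2, the pullback of $\varphi+\psi$ is psh. It equals $-\infty$ on a nonempty open subset of $\mathbb R^n$. Such a set is not pluripolar, so the pullback is identically $-\infty$. Hence $x\in I$.

Thus $I$ is open and closed. By Lemma 1(1), $I\ne X$, so $I=\emptyset$. By Lemma 1(3), $\{m\le r\}$ is dense in $X$. ∎

## 4. Two estimates under (P)

We first record a finiteness statement, which does not need (P).

**Lemma 3.** *For each compact $Q\subset Z$ there are finitely many affine subspaces of $\mathfrak a$ with the following property. If $y\in Q$, $\xi\in\mathfrak a$, $\mu_{\mathfrak p}(y)\in\mathfrak a$ and $(\mu_{\mathfrak p}(y)-\xi)_Z(y)=0$, then $\mu_{\mathfrak p}(y)$ is the orthogonal projection of $\xi$ to one of them.*

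*Proof.* Let $\mu_{\mathfrak a}$ be the $\mathfrak a$-component of $\mu$. Put
$$\mathfrak a_y=\{\alpha\in\mathfrak a:\alpha_Z(y)=0\},\qquad F_y=\mu_{\mathfrak a}(y)+\mathfrak a_y^\perp .$$
Under the hypotheses, $\mu_{\mathfrak p}(y)$ is the projection of $\xi$ to $F_y$.

Linearize the action of the compact torus $\overline{\exp(i\mathfrak a_{y_0})}$ at a point $y_0$. For $y$ near $y_0$ we have $\mathfrak a_y\subset\mathfrak a_{y_0}$, and only finitely many subspaces $\mathfrak a_y$ occur. Moreover, $y$ is joined to $y_0$ by a path of common zeros of $\mathfrak a_y$. The $\mathfrak a_y$-component of $\mu$ is constant on this path, so $F_y=\mu_{\mathfrak a}(y_0)+\mathfrak a_y^\perp$. By compactness, only finitely many $F_y$ occur for $y\in Q$. ∎

Now assume (P), and fix $r'>\inf_X|\mu_{\mathfrak p}|$. Every point can be moved by $K$ into $\mu_{\mathfrak p}^{-1}(\mathfrak a)$. So (S1) and Lemma 3 with $\xi=0$ show that $\eta$ has finitely many critical values below any bound. Choose $0<r<r'$ such that
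$$\text{no critical point of $\eta$ has } r\le|\mu_{\mathfrak p}|<r'. \tag{2}$$
Put
$$\psi=\psi_r,\qquad Y=\{x\in X:m(x)\ge r'\},\qquad \Omega=X\setminus\overline{\operatorname{int}Y},$$
with interior and closure taken in $X$. The set $Y$ is closed, $\Omega$ is open and nonempty, and both are $G$-stable. Our goal is to show that $\operatorname{int}Y=\emptyset$.

### The upper bound

**Lemma 4.** *For each compact $Q\subset X$ there are $\varepsilon>0$ and $C$ such that*
$$\psi(w)\le\varepsilon\log d(w,y)+C\qquad(y\in Q\cap Y,\ w\in W).$$

*Proof.* By (P), we may assume that $Q$ is a sublevel set of $\eta$. For $y\in Q\cap Y$, let $y_t$ be the negative gradient flow line of $\eta$ starting at $y$. Solve $\dot g_tg_t^{-1}=-\mu_{\mathfrak p}(y_t)$, $g_0=e$, in $\tilde G$. By (S1), $y_t=g_ty$, and this point lies in $Q\cap Y$ for $t\ge0$.

By (1), and because $|\mu_{\mathfrak p}(y_t)|\ge r'$,
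$$\Psi(y,g_1)+r|g_1|\le\int_0^1\big(-|\mu_{\mathfrak p}(y_t)|^2+r|\mu_{\mathfrak p}(y_t)|\big)\,dt\le-r'(r'-r)=:-2c .$$
As $y$ varies, $g_1$ stays in a compact subset of $\tilde G$. Hence there are $\delta_0>0$ and $\Lambda>1$, independent of $y$, such that $d(w,y)\le\delta_0$ implies
$$\Psi(w,g_1)+r|g_1|\le-c,\qquad d(g_1w,g_1y)\le\Lambda\, d(w,y).$$
For such $w$, Lemma 1(2) gives $\psi(w)\le\psi(g_1w)-c$.

Iterate, replacing $(w,y)$ by $(g_1w,g_1y)$, and use $\psi\le0$. This gives $\psi(w)\le-cn$ whenever $d(w,y)\le\delta_0\Lambda^{-n}$. The lemma follows with $\varepsilon=c/\log\Lambda$. ∎

### The lower bound

Write $B_X$ and $B_W$ for Riemannian balls in $X$ and $W$. For $y\in X$ define
$$D(y)=\inf\{T\ge1:\ \psi\ge-T\text{ on }B_W(y,e^{-T})\}\in[1,\infty].$$
If the condition holds for $T$, it holds for all larger $T$.

We use the following uniformity.

**(∗)** *Let $Q\subset X$ and $\Gamma\subset\tilde G$ be compact. There are $\Lambda\ge1$, $\delta_1>0$ and $C$ such that, for $y\in Q$, $g\in\Gamma$ and $\delta\le\delta_1$,*
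$$gB_X(y,\delta)\subset B_X(gy,\Lambda\delta),\qquad D(gy')\le D(y')+C\quad\text{for } y'\in B_X(y,\delta).$$

Indeed, the maps $g^{\pm1}$, $g\in\Gamma$, are uniformly Lipschitz on small balls centred in a compact set. By Lemma 1(2), $\psi(w)\ge\psi(g^{-1}w)-C'$ for $g\in\Gamma$ and $w$ in a compact subset of $W$. These two facts give (∗).

Call a set $V\subset X$ *controlled* if there are $N$ and $\delta_0>0$ with the following property:

> Every ball $B_X(y,\delta)\subset\Omega$ with $y\in V$ and $\delta<\delta_0$ contains a point at which $D\le N\log(1/\delta)$.

Subsets and finite unions of controlled sets are controlled.

**Lemma 5.** *Every point of $X$ has a controlled neighbourhood.*

*Proof.* The set of points with no controlled neighbourhood is closed. By (∗), it is $G$-stable. Suppose it is nonempty. By (P), $\eta$ attains its minimum on this set, at a point $x$. Then
$$\text{every compact subset of }\{\eta<\eta(x)\}\text{ is controlled.} \tag{3}$$
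Since $x$ minimizes $\eta$ on $Gx$, it is critical by (S1). Use the notation $\beta,R,\chi,T^+,E$ of (S2). By (2), one of the following cases occurs. In each we find a controlled neighbourhood of $x$, which is a contradiction.

**Case 1: $|\beta|<r$.** By Lemma 1(1), $\psi=0$ near $x$ in $W$. So $D$ is bounded near $x$.

**Case 2: $|\beta|\ge r'$ and $E=0$.** By (S2), $S_\beta$ is a neighbourhood of $x$. By (S3), it lies in $Y$. So no ball centred near $x$ lies in $\Omega$, and the condition is vacuous.

**Case 3: $E\ne0$.** Choose $\rho>0$ so small that $\chi$ is defined on the closed ball of radius $2\rho$, and $\eta(\chi(n))<\eta(x)$ for all $n\in E$ with $|n|=\rho$. Then choose $0<\rho'<\rho$ such that the compact set
$$F=\{\chi(v+n):\ v\in T^+,\ |v|\le\rho',\ n\in E,\ |n|=\rho\}$$
lies in $\{\eta<\eta(x)\}$. By (3), $F$ is controlled.

Define $Q$ in the same way as $F$, but with $|n|\le\rho$. Take the constants in (∗) for this $Q$ and
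$$\Gamma=\{\exp\kappa:\kappa\in\mathfrak k,\ |\kappa|\le1\}\cup\exp([0,1]\beta).$$

Choose a subspace $\mathfrak k_0\subset\mathfrak k$ that maps isomorphically onto a complement of $T^+$ in $\mathfrak k\cdot x+T^+$. Then
$$\mathfrak k_0\times T^+\times E\ni(\kappa,v,n)\longmapsto\exp(\kappa)\chi(v+n)$$
gives coordinates near $x$. Since $E\neq 0$, there are a neighbourhood $V$ of $x$ and $c>0$ with the following property. For $y\in V$ and all sufficiently small $\delta$, uniformly in $y$, the ball $B_X(y,\delta/2)$ contains a point
$$y_1=\exp(\kappa)\chi(v+n),\qquad|\kappa|\le1,\quad|v|\le\rho',\quad c\delta\le|n|<\rho .$$

As $t$ increases from $0$, $|e^{-tR}v|$ does not increase, while $|e^{-tR}n|$ increases at least at a fixed exponential rate. So $|e^{-t_1R}n|=\rho$ at a time $t_1=O(\log(1/\delta))$. Here and below, the implied constants do not depend on $y$ or $\delta$. Put
$$y_2=\chi(e^{-t_1R}(v+n))\in F,\qquad g=\exp(\kappa)\exp(t_1\beta).$$
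Then $gy_2=y_1$. Write $g$ as a product of $p\le t_1+2$ elements of $\Gamma$, by subdividing $[0,t_1]$. When these factors are applied successively to $y_2$, each is applied to a point of $Q$.

Let $\delta'=\Lambda^{-p}\delta/2$, so that $\log(1/\delta')=O(\log(1/\delta))$. Applying (∗) $p$ times gives
$$gB_X(y_2,\delta')\subset B_X(y_1,\delta/2)\subset B_X(y,\delta),$$
$$D(gy')\le D(y')+Cp\qquad\text{for }y'\in B_X(y_2,\delta').$$

Suppose that $B_X(y,\delta)\subset\Omega$. Since $\Omega$ is $G$-stable, $B_X(y_2,\delta')\subset\Omega$. Since $F$ is controlled, this ball contains a point $y_3$ with $D(y_3)=O(\log(1/\delta'))$. Then $gy_3\in B_X(y,\delta)$ and $D(gy_3)=O(\log(1/\delta))$. So $V$ is controlled. ∎

## 5. The Density Theorem under (P)

We need a Schwarz lemma. Its conclusion does not depend on the constant $C$, nor on the size of the real interval in the hypothesis.

**Lemma 6.** *Let $u\le0$ be subharmonic on the disc $|\zeta|<\rho$, and let $A>0$. Suppose that $u(s)\le A\log|s|+C$ for all sufficiently small real $s\ne0$. Then $u(\zeta)\le A\log(|\zeta|/\rho)$ for $0<|\zeta|<\rho$.*

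*Proof.* The function $v=u-A\log(|\zeta|/\rho)$ is subharmonic on the punctured disc, and $v\le A\log(\rho/|\zeta|)$. On the boundary of a small upper half-disc, with $0$ removed, $v$ is bounded above by some $C_1$.

For $\tau>0$, the function $v-\tau\operatorname{Re}\big((-i\zeta)^{-1/2}\big)$ is at most $v$ on this half-disc and tends to $-\infty$ at $0$. By the maximum principle it is at most $C_1$. Letting $\tau\to0$ gives $v\le C_1$ on the half-disc. The lower half-disc is treated in the same way.

Thus $v$ is bounded above near $0$ and extends subharmonically across $0$. Since $\limsup v\le0$ as $|\zeta|\to\rho$, we get $v\le0$. ∎

Suppose now that $\operatorname{int}Y\neq\emptyset$. Since $X$ is connected and $\Omega\ne\emptyset$, the set $\Omega$ has a boundary point.

**Choice of a boundary point.** In a chart around a boundary point, take a nearby point of $\Omega$ and the largest open Euclidean ball about it that lies in $\Omega$. This ball touches $\overline{\operatorname{int}Y}$. Centre the chart at a point of contact.

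We obtain a smooth parametrization $\sigma$ of an open subset of $X$ by a neighbourhood of $0\in\mathbb R^n$, with $\sigma(0)\in\overline{\operatorname{int}Y}$. There is a unit vector $e_0$ such that, for all small $s>0$, $\sigma$ maps the open ball with centre $se_0$ and radius $s$ into $\Omega$.

The images of these balls contain Riemannian balls of radius comparable to $s$. Lemma 5 therefore gives $N>0$ and nonzero points $b_i\to0$ with $D(\sigma(b_i))<N\log(1/|b_i|)$. Thus
$$\psi\ge N\log|b_i|\quad\text{on }B_W\big(\sigma(b_i),|b_i|^N\big). \tag{4}$$
Take $\varepsilon$ from Lemma 4 for a compact neighbourhood of $\sigma(0)$. Fix an integer
$$M>\max(1,\,N,\,N/\varepsilon).$$

**Taylor discs.** Choose a holomorphic chart of $W$ around $\sigma(0)$, with a Kähler potential $\varphi$ satisfying $-C_0\le\varphi\le0$. For small $a\in\mathbb R^n$ and a unit vector $e\in\mathbb R^n$, let $P_{a,e}$ be the Taylor polynomial of degree $M-1$ at $s=0$ of $s\mapsto\sigma(a+se)$, computed in this chart. Regard it as a holomorphic function of $\zeta\in\mathbb C$.

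Since $\sigma$ is smooth, there are $\rho>0$ and $C_1$ with the following properties, for all $|a|<\rho$ and all $e$. The polynomial $P_{a,e}$ maps the disc $|\zeta|<\rho$ into the chart, and
$$d\big(P_{a,e}(s),\sigma(a+se)\big)\le C_1|s|^M\qquad(s\in\mathbb R,\ |s|<\rho). \tag{5}$$
By Lemma 2, the function $u_{a,e}=(\varphi+\psi)\circ P_{a,e}$ is subharmonic, and $u_{a,e}\le 0$.

Suppose that $\sigma(a)\in\operatorname{int}Y$. Then $\sigma(a+se)\in Y$ for all sufficiently small real $s$. For these $s$, Lemma 4 and (5) give $u_{a,e}(s)\le\varepsilon M\log|s|+\text{const}$. By Lemma 6,
$$u_{a,e}(\zeta)\le\varepsilon M\log(|\zeta|/\rho)\qquad(0<|\zeta|<\rho). \tag{6}$$

**The contradiction.** Since $\sigma(0)\in\overline{\operatorname{int}Y}$, we can choose $a_i$ with $\sigma(a_i)\in\operatorname{int}Y$ and $|a_i|<|b_i|$. Write $b_i=a_i+s_ie_i$, where $|e_i|=1$ and $0<s_i<2|b_i|$.

By (5) and $M>N$, the point $P_{a_i,e_i}(s_i)$ lies in the ball in (4) for large $i$. Combining (4) and (6) gives
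$$N\log|b_i|-C_0\ \le\ u_{a_i,e_i}(s_i)\ \le\ \varepsilon M\log(2|b_i|/\rho).$$
This is impossible as $b_i\to0$, because $\varepsilon M>N$. Hence $\operatorname{int}Y=\emptyset$, and $\{m<r'\}$ is dense.

In both cases (P) and (A), the last assertion of the Density Theorem follows by letting $r'$ run through a sequence decreasing to $\inf_X|\mu_{\mathfrak p}|$. ∎

## 6. Proof of the Main Theorem

For $v\in\mathfrak p$, let $v^+$ be the unique point of $Kv\cap\mathfrak a_+$. We use the standard inequality
$$|v^+-w^+|\le|v-w|\qquad(v,w\in\mathfrak p), \tag{7}$$
which follows from Kostant's theorem; see [HS, §5].

### Shifting

Let $G=KAN^-$ be the Iwasawa decomposition in which $A=\exp\mathfrak a$ and $N^-$ corresponds to the negative restricted roots. Write $g\in K\exp(\mathbf a(g))N^-$ with $\mathbf a(g)\in\mathfrak a$.

For $\xi\in\mathfrak a_+$, the orbit $O_\xi=\operatorname{Ad}(U)(-\xi)$ is a Kähler flag manifold of $U^{\mathbb C}$ whose moment map is the inclusion. The stabilizer of $-\xi$ is the parabolic subgroup given by the nonnegative eigenspaces of $\operatorname{ad}(-\xi)$. It contains $AN^-$. So the $G$-orbit of $-\xi$ in $O_\xi$ is $K(-\xi)$.

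Thus $X_\xi=X\times K(-\xi)$ is a connected $G$-stable submanifold of $Z\times O_\xi$. Its gradient map is
$$(x,-k\xi)\mapsto\mu_{\mathfrak p}(x)-k\xi ,$$
and it inherits (P) or (A) from $X$. Let $m_\xi(x,k)$ be the value at $(x,-k\xi)$ of the function $m$ for $X_\xi$. By (7),
$$\inf_{X\times K}m_\xi=\operatorname{dist}(\xi,\Delta(X)),\qquad m_\xi(x,k)\ge\operatorname{dist}(\xi,\Delta(Gx)). \tag{8}$$
The map $X\times K\to X_\xi$ is continuous and open. The Density Theorem for $X_\xi$ therefore gives
$$\xi\in\overline{\Delta(X)}\ \Longrightarrow\ m_\xi=0\text{ on a residual subset of }X\times K. \tag{9}$$

The Kempf–Ness function of $O_\xi$ at $-\xi$ restricts to a homomorphism $AN^-\to\mathbb R$. This homomorphism vanishes on $N^-$ and equals $-\langle\xi,\alpha\rangle$ at $\exp\alpha\in A$. By the cocycle identity, the Kempf–Ness function at $-k\xi$ is $g\mapsto-\langle\xi,\mathbf a(gk)\rangle$ on $G$. By Lemma 1(3), $m_\xi(x,k)=0$ if and only if
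$$\inf_{g\in G}\big(\Phi(x,g)-\langle\xi,\mathbf a(gk)\rangle+r|g|\big)>-\infty\quad\text{for every }r>0. \tag{10}$$

### Proof of (a)

Let $\xi_0,\xi_1\in\overline{\Delta(X)}$. By (9) and Baire's theorem, there is a single pair $(x,k)$ at which both $m_{\xi_0}$ and $m_{\xi_1}$ vanish. The expression in (10) is affine in $\xi$, so (10) holds for every $\xi\in[\xi_0,\xi_1]$. By (8), this segment lies in $\overline{\Delta(X)}$. This proves convexity.

Now assume (P). Then $\Delta(X)$ is closed. Let $p\colon\mathfrak a\to\Delta(X)$ be the nearest point map, which is continuous. Let $\Pi$ be the intersection of $\mathfrak a_+$ with a closed cube centred at $0$.

For $\xi\in\Pi$, choose $y\in X$ with $\mu_{\mathfrak p}(y)=p(\xi)$. By (7), $y$ minimizes $|\mu_{\mathfrak p}-\xi|^2$ on $X$, so $(\mu_{\mathfrak p}(y)-\xi)_X(y)=0$. By (P), all these points $y$ lie in one compact set. Lemma 3 gives distinct affine maps $p_1,\dots,p_s$ such that $p(\xi)\in\{p_1(\xi),\dots,p_s(\xi)\}$ for all $\xi\in\Pi$.

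For each $i\ne j$, choose an affine hyperplane containing $\{p_i=p_j\}$. These hyperplanes cut $\Pi$ into finitely many full-dimensional polytopes. On the interior of each, $p$ agrees with a single $p_i$, by continuity and connectedness. It then agrees with $p_i$ on the whole polytope.

Hence $\Delta(X)\cap\Pi=\{\xi\in\Pi:p(\xi)=\xi\}$ is a finite union of polytopes. It is convex, so it is a polytope or empty. Since the cube is arbitrary, (a) follows.

### Proof of (b)

Let $\{\xi_i\}$ be a countable dense subset of $\Delta(X)$. Each set
$$\{x\in X:\operatorname{dist}(\xi_i,\Delta(Gx))<1/n\}$$
is open, since $v\mapsto v^+$ is continuous. It is dense by (8) and (9). Every $x$ in the intersection of these sets satisfies $\overline{\Delta(Gx)}=\overline{\Delta(X)}$.

### Proof of (c)

Here $G$ may be disconnected. Suppose that $S_\beta$ contains a point $x$ of the residual set in (b). After conjugating by $K$, we may assume that $\beta\in\Delta(X)$. By (S3), $|\mu_{\mathfrak p}|\ge|\beta|$ on $Gx$. Since $\beta_0\in\overline{\Delta(Gx)}$, we get $|\beta_0|\ge|\beta|$. A closed convex set has a unique point nearest to $0$, so $\beta=\beta_0$.

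Thus every pre-stratum other than $S_{\beta_0}$ misses a dense set, and so has empty interior.

At a local minimum $x$ of $\eta$, (S2) forces $E=0$. The pre-stratum through $x$ then has an interior point. Hence $|\mu_{\mathfrak p}(x)|=|\beta_0|$, and $x$ is a global minimum.

Under (P), the pre-strata cover $X$, so $S_{\beta_0}$ contains the residual set and is dense. It is open by (S3). ∎

Under (A), the proof of convexity used only that $X$ is a connected real analytic $G$-manifold with an equivariant analytic map to $Z$. It therefore applies to orbits.

**Corollary.** *If $G$ is connected, then $\overline{\Delta(Gz)}$ is convex for every $z\in Z$.*

## 7. Sharpness

In these examples $G=\exp\mathfrak a$ acts diagonally on a projective space with real weights $\lambda_j\in\mathfrak a$. We normalize the Fubini–Study metric so that
$$\mu_{\mathfrak a}([z])=\frac{\sum_j|z_j|^2\lambda_j}{\sum_j|z_j|^2}.$$
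The image of the orbit closure of $[z]$ is $\operatorname{conv}\{\lambda_j:z_j\neq0\}$; see [A]. In a product of projective spaces, the Segre embedding shows that the image is the Minkowski sum of the polytopes of the factors.

### Finite smoothness does not suffice

Fix $k\ge1$, and put $\lambda_1=1$, $\lambda_3=\frac54$ and $\lambda_2=\lambda_4=k+4$. Let $\mathbb R$ act on $\mathbb C^8$ with basis $e_1,\dots,e_4,f_1,\dots,f_4$. The weight of $e_i$ is $\lambda_i$. The weight of $f_i$ is $\lambda_i+1$ for odd $i$ and $\lambda_i-1$ for even $i$.

For odd $i$ and even $j$, define $\epsilon=\pm1$ by $j\equiv i+\epsilon\pmod 4$, and consider the orbit
$$\big[t^{\lambda_i}e_i+\epsilon\, t^{\lambda_i+1}f_i+\epsilon\, t^{\lambda_j-1}f_j+t^{\lambda_j}e_j\big],\qquad t>0 .$$
Let $\mathcal C$ be the union of these four orbits and the four points $[e_l]$.

In the affine chart at $[e_l]$, the $f_l$-coordinate $s$ has opposite signs on the two adjacent orbits. On each side, every other coordinate is $0$ or $\pm|s|^q$ with $q>k+1$. So $\mathcal C$ is an invariant embedded circle of class $C^{k+1}$. We have $m=1$ on two of the orbits and $m=\frac54$ on the other two. Thus **two different strata of $\mathbb{CP}^7$ have interior points in $\mathcal C$.**

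Convexity also fails. Let a second copy of $\mathbb R$ act on $\mathbb C^2$ with basis $v_0,v_1$ of weights $0,1$. Embed $\mathcal C\times\mathbb{RP}^1$ in $\mathbb{RP}^{15}$ by the Segre map. Let $X\subset\mathbb{CP}^{15}\times\mathbb{CP}^{14}$ be the closure of the graph, over this surface, of the linear projection from $[e_1\otimes v_0]$. This is the real blow-up of the surface at that point. It is a compact connected $\mathbb R^2$-stable surface of class $C^k$.

The surface $X$ is the union of the closures of its eight open orbits. Their images in the $(x,y)$-plane are as follows.

* The orbits with $i=3$ give the rectangle $[\frac52,2k+8]\times[0,2]$.
* The orbits with $i=1$ give a polygon that contains $(2,1)$ and lies in $\{x+y\ge3\}$.

The midpoint $(\frac94,\frac12)$ of $(\frac52,0)$ and $(2,1)$ lies in neither set. So **$\Delta(X)$ is not convex.**

### Smoothness without properness does not suffice

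Let $\theta\ge0$ be a smooth function on $\mathbb R$ whose zero set is $(-\infty,0]$. Let $\mathbb R$ act on $\mathbb{CP}^2\times\mathbb C$, with weights $1,2,3$ on the first factor and trivially on the second. With $s,t$ real, put
$$X=\{([\theta(s):t:t^2],s):s>0\}\ \cup\ \{([0:1:t],s):s<0\}\ \cup\ \{([0:1:t],0):t>0\}.$$
Near a point with $s=0$, this is the graph $([\theta(s)/t:1:t],s)$. So $X$ is a connected invariant $C^\infty$ surface. Its pre-strata $S_1=\{s>0\}$ and $S_2=\{s<0\}$ are **both open.**

Finally, let $G=\mathbb R^2$ act on $\mathbb{CP}^4\times\mathbb C$ with weights $(0,0)$, $(1,0)$, $(0,1)$, $(5,0)$, $(0,5)$ on the first factor. The set
$$X=\bigcup_{s\in\mathbb R}G\cdot\big([1:1:1:\theta(s):\theta(-s)],\,s\big)$$
is a smooth graph over $\mathbb R_{>0}^2\times\mathbb R$. Here $\overline{\Delta(X)}$ is the union of the triangles $\operatorname{conv}\{(0,0),(5,0),(0,1)\}$ and $\operatorname{conv}\{(0,0),(1,0),(0,5)\}$, which is **not convex.**
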